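\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Li}{\mathrm{Li}}

\title[Mellin transforms and relations for MLV's]{Mellin transforms and the Kawashima--Tanaka relations for multiple $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the quadratic relations and the extended derivation relations for multiple $L$-values, both due to Kawashima and Tanaka. The former come from the behavior of the Mellin transform under dilations, and the latter are reduced to them by one derivation of a polynomial ring.
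\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

\noindent Fix an integer $r\ge 1$ and write $\mu_r$ for the group of $r$-th roots of unity. To integers $k_1,\ldots,k_n\ge 1$ and $s_1,\ldots,s_n\in\mu_r$ with $(k_1,s_1)\neq(1,1)$, Arakawa and Kaneko \cite{AK} attach the multiple $L$-value (MLV) of shuffle type
$$ L(\mathbf{k};\mathbf{s})=\lim_{N\to\infty}\sum_{N\ge m_1>\cdots>m_n>0}\frac{s_1^{m_1-m_2}\cdots s_{n-1}^{m_{n-1}-m_n}s_n^{m_n}}{m_1^{k_1}\cdots m_n^{k_n}}. $$
For $r=1$ these are the multiple zeta values (MZV's).

Kawashima and Tanaka proved a class of quadratic relations for MLV's \cite[Theorem 3.20]{KT} and deduced from its linear part the extended derivation relation \cite[Theorem 4.14]{KT}. The MZV cases are due to Kawashima \cite{K} and Tanaka \cite{T}, respectively. We prove both theorems here, for every $r$, as Theorems \ref{thm:quad} and \ref{thm:der}. Apart from the beta integral and elementary real and complex analysis, the paper is self-contained.

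The proof of the quadratic relations in \cite{KT} expands a product of two Newton series as a Newton series. It needs positivity and growth estimates for all higher differences of truncated MLV's. For this reason it is carried out for parameters in $(0,1]$, and the result is then continued to the unit circle. We know of no other proof for general $r$. For $r=1$, Kaneko and Yamamoto \cite{KY} derive the relations from the regularized double shuffle relations and duality, and Kaneko, Xu and Yamamoto \cite{KXY} derive them from a regularization theorem for Hurwitz-type MZV's. Hirose, Maesaka, Seki and Watanabe \cite{HMSW} approach them through modified finite sums. Again for $r=1$, Kaneko, Murahara and Murakami \cite{KMM} shortened the passage to the extended derivation relation. Related operators for MLV's, the rooted tree maps, are studied in \cite{TW,MTW}.

In \S\ref{sec2} we expand multiple polylogarithms in the variable $u=t/(1-t)$. In this variable, the harmonic product with an MZV word multiplies the Taylor coefficients by a multiple harmonic sum. The change of variable is the Landen transformation, which is also used in \cite{KT}.

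The main step is in \S\ref{sec3}. The Newton series of \cite{K,KT} is a Mellin transform in $u$. Multiplying Taylor coefficients by a multiple harmonic sum amounts to a superposition of dilations $u\mapsto\lambda u$, so it multiplies every Mellin transform by one and the same factor. The function $u/(1+u)$ identifies this factor, and the quadratic relations follow. The argument works directly at roots of unity. It needs no higher differences, no product or uniqueness theorem for Newton series, and no regularization.

In \S\ref{sec4} we treat the extended derivation relation. We follow the idea of \cite{KMM} that the operator defining it is essentially a derivation for the harmonic product. Their inductive verification is replaced by an explicit derivation of a polynomial ring, which works for all $r$. The commutativity of the extended derivation operators, a long preliminary step in \cite{KT}, becomes a corollary.

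Two routine lemmata are proved in \S\ref{sec5}.

\section{MPL}\label{sec2}

\subsection{Algebraic Setup}\label{subsec2-1}

\noindent We mostly keep the notation of \cite{AK,KT}. In $\A=\Q\langle x,y_s\mid s\in\mu_r\rangle$, put
$$ \A^1_{>0}=\sum_{s}\A y_s,\qquad \A^0_{>0}=x\A^1_{>0}+\sum_{s\neq 1}y_s\A^1_{>0},\qquad \A^i=\Q+\A^i_{>0}\quad(i=0,1). $$
With $z_{k,s}=x^{k-1}y_s$, the words
\begin{equation}
w=z_{k_1,s_1}\cdots z_{k_n,s_n}\qquad(n\ge 0) \label{eq:word}
\end{equation}
form a basis of $\A^1$. Those with $n\ge 1$ and all $s_i=1$ span a subspace $\A^1_{\{1\},>0}$. The linear map $\LL:\A^0\to\C$ sends (\ref{eq:word}) to $L(\mathbf{k};\mathbf{s})$, and $1$ to $1$. The harmonic product $\ast$ on $\A^1$, with unit $1$, and the product $\dot{\ast}$ on $\A^1_{>0}$ are bilinear and satisfy
\begin{align*}
z_{k,s}v\ast z_{l,s'}v'&=z_{k,s}(v\ast z_{l,s'}v')+z_{l,s'}(z_{k,s}v\ast v')+z_{k+l,ss'}(v\ast v'),\\
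z_{k,s}v\mathbin{\dot{\ast}}z_{l,s'}v'&=z_{k+l,ss'}(v\ast v').
\end{align*}

Let $\delta(1)=0$ and $\delta(s)=1$ for $s\neq 1$, and put
$$ z=x+y_1,\qquad q_s=\delta(s)y_s-y_1,\qquad p_s=z+q_s=x+\delta(s)y_s. $$
The automorphism $\varphi$ of $\A$ sends $x$ to $z$ and $y_s$ to $q_s$. The linear map $\I$ replaces each $s_i$ in (\ref{eq:word}) by $s_1\cdots s_i$, the linear map $M_s$ replaces $s_1$ by $ss_1$, and $L_v$ is left multiplication by $v$. The relations of \cite{KT} involve the composite $\Psi_s=L_{p_s}\varphi\I M_s$. On the word (\ref{eq:word}) it is
\begin{equation}
\Psi_s(w)=p_{\eta_0}\,z^{k_1-1}q_{\eta_1}\cdots z^{k_n-1}q_{\eta_n},\qquad \eta_i=ss_1\cdots s_i\quad(0\le i\le n). \label{eq:Psi}
\end{equation}
The $q_s$ have the same span as the $y_s$, and together with $z$ they generate $\A$. The $p_s$ have the same span as $x$ and the $y_s$ with $s\neq 1$. Hence
\begin{equation}
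\A^0_{>0}=\sum_{s\in\mu_r}\Psi_s(\A^1_{>0}). \label{eq:span}
\end{equation}

We handle $\ast$ through Hoffman's realization by quasi-symmetric functions \cite{H1,H2}. Let $R_N=\Q[\mu_r^N][X_1,\ldots,X_N]$ be the polynomial ring over the group algebra of $\mu_r^N$. Write $[s]_m\in\mu_r^N$ for the element with $s$ in the $m$-th place and $1$ elsewhere. Define a linear map $Q_N:\A^1\to R_N$ by $Q_N(1)=1$ and
\begin{equation}
Q_N(w)=\sum_{N\ge m_1>\cdots>m_n>0}\ \prod_{i=1}^n[s_i]_{m_i}X_{m_i}^{k_i}. \label{eq:Q}
\end{equation}
In sums of this shape we set $m_0=N$ and $m_{n+1}=0$.

\begin{lem}\label{lem:Q}
We have $Q_N(w\ast w')=Q_N(w)Q_N(w')$ for $w,w'\in\A^1$. If $Q_N(w)=0$ for all $N$, then $w=0$. In particular, $\ast$ is commutative and associative.
\end{lem}

\noindent The standard proof is recalled in \S\ref{sec5}.

\subsection{Landen Transformation}\label{subsec2-2}

\noindent The multiple polylogarithm (MPL) of the word (\ref{eq:word}) is
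$$ \Li_w(t)=\sum_{m_1>\cdots>m_n>0}\frac{s_1^{m_1-m_2}\cdots s_{n-1}^{m_{n-1}-m_n}s_n^{m_n}}{m_1^{k_1}\cdots m_n^{k_n}}\,t^{m_1}\qquad(|t|<1). $$
We put $\Li_1=1$ and extend linearly. Termwise differentiation gives, for a word $ev\in\A^1$ with first letter $e$,
\begin{equation}
d\Li_{ev}=\Li_v\,\omega_e,\qquad \omega_x=\frac{dt}{t},\quad \omega_{y_s}=\frac{s\,dt}{1-st}. \label{eq:diff}
\end{equation}
We extend $\omega_e$ linearly in $e$. Near $t=0$, the definition and (\ref{eq:diff}) remain valid for arbitrary complex $s_i$.

The substitution $t=u/(1+u)$ maps the half-plane $\Omega=\{\mathrm{Re}(u)>-1/2\}$ onto the unit disc. For $V\in\A^1_{>0}$ the function
$$ f_V(u)=u\frac{d}{du}\Li_V\Bigl(\frac{u}{1+u}\Bigr) $$
is therefore holomorphic on $\Omega$, and $f_V(0)=0$. Put $\tilde{s}=1-\delta(s)s$. With $\eta_i$ as in (\ref{eq:Psi}), define
$$ a_s(w;N)=\sum_{N\ge m_1>\cdots>m_n>0}\frac{\tilde{\eta}_0^{\,N-m_1}\tilde{\eta}_1^{\,m_1-m_2}\cdots\tilde{\eta}_n^{\,m_n}}{m_1^{k_1}\cdots m_n^{k_n}},\qquad a_s(1;N)=\tilde{s}^N, $$
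and extend linearly in $w$. For $w'\in\A^1_{\{1\},>0}$, let $h_{w'}(N)$ be the value of $Q_N(w')\in\Q[X_1,\ldots,X_N]$ at $X_m=1/m$. This is the usual multiple harmonic sum.

\begin{prop}\label{prop:Landen}
Let $s\in\mu_r$.
\begin{itemize}
\item[(i)] For $w\in\A^1_{>0}$, we have $f_{\Psi_s(w)}(u)=\sum_{N\ge 1}a_s(w;N)(-u)^N$ near $u=0$.
\item[(ii)] For $w\in\A^1$ and $w'\in\A^1_{\{1\},>0}$, we have $a_s(w\ast w';N)=a_s(w;N)h_{w'}(N)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) From $u=t/(1-t)$ and $1+\tilde{s}u=(1-\delta(s)st)/(1-t)$ we get
$$ \omega_z=\frac{du}{u},\qquad \omega_{q_s}=\frac{-\tilde{s}\,du}{1+\tilde{s}u},\qquad \omega_{p_s}=\frac{1}{1+\tilde{s}u}\,\frac{du}{u}. $$
The first two are the forms $\omega_x$ and $\omega_{y_{\tilde{s}}}$ in the variable $-u$. By (\ref{eq:diff}) and induction on the degree, the MPL of $z^{k_1-1}q_{\eta_1}\cdots z^{k_n-1}q_{\eta_n}$ at $t$ thus equals the MPL of $z_{k_1,\tilde{\eta}_1}\cdots z_{k_n,\tilde{\eta}_n}$ at $-u$. By the third formula, $f_{\Psi_s(w)}(u)$ is this series multiplied by $\sum_{j\ge 0}\tilde{s}^j(-u)^j$, as claimed.

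(ii) Define a linear map $\epsilon:R_N\to\C$ by
$$ \epsilon\bigl([g_1]_1\cdots[g_N]_N\,G\bigr)=G\Bigl(1,\frac12,\ldots,\frac1N\Bigr)\prod_{j=1}^N\widetilde{sg_j\cdots g_N}\qquad(G\in\Q[X_1,\ldots,X_N]). $$
In a summand of (\ref{eq:Q}) we have $sg_j\cdots g_N=\eta_i$ for $m_{i+1}<j\le m_i$. Hence $\epsilon(Q_N(w))=a_s(w;N)$. Since $Q_N(w')\in\Q[X_1,\ldots,X_N]$, it remains to apply $\epsilon$ to $Q_N(w\ast w')=Q_N(w)Q_N(w')$.
\end{proof}

\section{Newton Series and Mellin Transforms}\label{sec3}

\subsection{Two Expressions for a Newton Series}\label{subsec3-1}

\noindent For $V\in\A^1_{>0}$, write $\Li_V(t)=\sum_{m\ge 1}C_V(m)t^m$. For $V\in\A^0_{>0}$ we have $\LL(V)=\sum_mC_V(m)$, and we put
$$ F_V(T)=T\sum_{m\ge 1}C_V(m)P_m(T),\qquad P_m(T)=\prod_{0<j<m}\Bigl(1+\frac{T}{j}\Bigr). $$
Since $P_m(T)=(-1)^{m-1}\binom{-T-1}{m-1}$, the sum is a Newton series in $-T-1$, of the kind introduced in \cite{K,KT}.

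\begin{lem}\label{lem:conv}
For $V\in\A^0_{>0}$, the series $\sum_mC_V(m)P_m(T)$ converges uniformly for $|T|\le 1/2$ and absolutely for $-1/2<T<0$.
\end{lem}

\noindent This is a summation by parts; see \S\ref{sec5}. The MLV's that enter the quadratic relations are
$$ \Lambda_k(V)=\LL\bigl(L_x^{-1}\I(\I^{-1}(V)\mathbin{\dot{\ast}}y_1^{k+1})\bigr)\qquad(k\ge 0), $$
so that $\Lambda_0=\LL$ on $\A^0_{>0}$. We normalize the Mellin transform as
$$ \M f(T)=\frac{\sin\pi T}{\pi}\int_0^\infty f(u)u^{T-1}du\qquad(-1/2<T<0). $$
Let $\mathcal{F}$ be the space of holomorphic functions $f$ on $\Omega$ with $f(0)=0$ for which this integral converges absolutely for all such $T$.

\begin{prop}\label{prop:two}
Let $V\in\A^0_{>0}$.
\begin{itemize}
\item[(i)] For $|T|<1/2$, we have $F_V(T)=\sum_{k\ge 0}\Lambda_k(V)T^{k+1}$.
\item[(ii)] We have $f_V\in\mathcal{F}$, and $F_V(T)=\M f_V(T)$ for $-1/2<T<0$.
\end{itemize}
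\end{prop}

\begin{proof}
(i) We may take $V$ to be a word $\I(z_{l,s}v)$. Then $\Lambda_k(V)=\LL(V_k)$ with $V_k=\I(z_{l,s}(v\ast y_1^k))$. The coefficient $C_V(m)$ is $s^mm^{-l}$ times the image of $Q_{m-1}(v)$ under the ring homomorphism $X_j\mapsto 1/j$, $[g]_j\mapsto g^j$, and likewise for $V_k$. Now $Q_{m-1}(y_1^k)$ is the $k$-th elementary symmetric polynomial in $X_1,\ldots,X_{m-1}$. By Lemma \ref{lem:Q}, $C_{V_k}(m)$ is therefore the coefficient of $T^k$ in $C_V(m)P_m(T)$. Uniform convergence allows us to sum over $m$ coefficient by coefficient.

(ii) For $u>0$ we have $f_V(u)=\sum_mC_V(m)\,mu^m(1+u)^{-m-1}$, and the beta integral gives
$$ \int_0^\infty\frac{mu^{m+T-1}}{(1+u)^{m+1}}\,du=\frac{\Gamma(m+T)\Gamma(1-T)}{\Gamma(m)}=\frac{\pi T}{\sin\pi T}P_m(T). $$
The integrands are positive and $\sum_m|C_V(m)|P_m(T)<\infty$. So $f_V\in\mathcal{F}$, and we may integrate term by term.
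\end{proof}

\subsection{A Functional Equation}\label{subsec3-2}

\noindent Multiple harmonic sums have well-known integral representations; see \cite{V,Y}. We need only the existence of one.

\begin{lem}\label{lem:moment}
For $w'\in\A^1_{\{1\},>0}$ there is a measurable function $\rho$ on $(0,1)$ such that $\int_0^1\lambda^{\nu-1}|\rho(\lambda)|\,d\lambda<\infty$ for all $\nu>0$ and
$$ \frac{h_{w'}(N)}{N}=\int_0^1\lambda^{N-1}\rho(\lambda)\,d\lambda\qquad(N\ge 1). $$
\end{lem}

\begin{proof}
Let $\mathcal{B}$ be the space of sequences $b(N)=\int_0^1\lambda^{N-1}\rho(\lambda)\,d\lambda$ with $\rho$ subject to the stated integrability condition. It contains $1/N$. For $\nu>0$ we have
\begin{align*}
\int_0^1\lambda^{\nu-1}\Bigl(\int_\lambda^1\frac{\rho(\tau)}{\tau}\,d\tau\Bigr)d\lambda&=\frac1\nu\int_0^1\tau^{\nu-1}\rho(\tau)\,d\tau,\\
\int_0^1\lambda^{\nu-1}\Bigl(\int_0^\lambda\frac{\rho(\tau)}{1-\tau}\,d\tau\Bigr)d\lambda&=\frac1\nu\int_0^1\frac{1-\tau^\nu}{1-\tau}\rho(\tau)\,d\tau,
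\end{align*}
and the right-hand sides stay finite when $\rho$ is replaced by $|\rho|$. Hence $\mathcal{B}$ is stable under the operators $(Jb)(N)=b(N)/N$ and $(Sb)(N)=(b(1)+\cdots+b(N))/N$.

The differences $b_v(N)=h_v(N)-h_v(N-1)$ satisfy $b_{z_{k,1}}(N)=N^{-k}$ and, for $v\in\A^1_{\{1\},>0}$,
$$ b_{z_{k,1}v}(N)=N^{-k}h_v(N-1)=\bigl(J^{k-1}(S-J)b_v\bigr)(N). $$
By induction they all lie in $\mathcal{B}$, and so does $h_{w'}(N)/N=(Sb_{w'})(N)$.
\end{proof}

The next proposition is the heart of the proof. It is what Ramanujan's master theorem \cite[Chapter XI]{Ha} leads one to expect, although we do not use that theorem. (Mellin transforms appear together with harmonic products also in \cite{INY}, for interpolants of truncated multiple zeta functions.)

\begin{prop}\label{prop:mult}
For each $w'\in\A^1_{\{1\},>0}$ there is a function $K_{w'}$ on $(-1/2,0)$ with the following property. If $f,g\in\mathcal{F}$ have the expansions
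$$ f(u)=\sum_{N\ge 1}a(N)u^N,\qquad g(u)=\sum_{N\ge 1}a(N)h_{w'}(N)u^N $$
near $u=0$, then $\M g=K_{w'}\,\M f$.
\end{prop}

\begin{proof}
With $\rho$ from Lemma \ref{lem:moment}, we have
$$ \int_0^1g(\lambda u)\frac{d\lambda}{\lambda}=\int_0^1f(\lambda u)\rho(\lambda)\frac{d\lambda}{\lambda}\qquad(u\in\Omega). $$
Indeed, both sides are holomorphic on $\Omega$, because $\Omega$ is convex, $f(0)=g(0)=0$ and $\rho$ is integrable; and both have the Taylor coefficients $a(N)h_{w'}(N)/N$. Now apply $\M$. The dilation $u\mapsto\lambda u$ multiplies a Mellin transform by $\lambda^{-T}$, so
$$ \M g(T)\int_0^1\lambda^{-T-1}d\lambda=\M f(T)\int_0^1\lambda^{-T-1}\rho(\lambda)\,d\lambda. $$
Fubini's theorem applies, since the same dilation rule gives finite values for $|f|$, $|g|$ and $|\rho|$. Thus $K_{w'}(T)=-T\int_0^1\lambda^{-T-1}\rho(\lambda)\,d\lambda$ has the required property.
\end{proof}

\begin{thm}\label{thm:fe}
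For $s\in\mu_r$, $w\in\A^1_{>0}$ and $w'\in\A^1_{\{1\},>0}$, we have
$$ F_{\Psi_s(w\ast w')}(T)=F_{\Psi_s(w)}(T)\,F_{\Psi_1(w')}(T)\qquad(|T|<1/2). $$
\end{thm}

\begin{proof}
Both sides are holomorphic, so let $-1/2<T<0$. By Propositions \ref{prop:Landen} and \ref{prop:two} (ii), we may apply Proposition \ref{prop:mult} to $f=f_{\Psi_s(w)}$ and $g=f_{\Psi_s(w\ast w')}$. This gives
$$ F_{\Psi_s(w\ast w')}=K_{w'}F_{\Psi_s(w)}. $$
Since $a_1(w';N)=h_{w'}(N)$, we may also apply it to $f=-u/(1+u)=\sum_{N\ge 1}(-u)^N$ and $g=f_{\Psi_1(w')}$. Here $\M f=-\pi^{-1}\sin(\pi T)\,\Gamma(1+T)\Gamma(-T)=1$, whence $K_{w'}=F_{\Psi_1(w')}$.
\end{proof}

\subsection{Quadratic Relations for MLV's}\label{subsec3-3}

\noindent We can now prove \cite[Theorem 3.20]{KT} in its original form.

\begin{thm}\label{thm:quad}
Let $s\in\mu_r$, $w\in\A^1_{>0}$, $w'\in\A^1_{\{1\},>0}$ and $m\ge 0$. Then
\begin{multline*}
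\sum_{\substack{k+l=m\\ k\ge 0,\ l>0}}\LL\bigl(L_x^{-1}\I(\I^{-1}L_{x+\delta(s)y_s}\varphi\I M_s(w)\mathbin{\dot{\ast}}y_1^{k+1})\bigr)\,\LL\bigl(L_x^{-1}(L_x\varphi(w')\mathbin{\dot{\ast}}y_1^l)\bigr)\\
=\LL\bigl(L_x^{-1}\I(\I^{-1}L_{x+\delta(s)y_s}\varphi\I M_s(w\ast w')\mathbin{\dot{\ast}}y_1^{m+1})\bigr).
\end{multline*}
\end{thm}

\begin{proof}
As $\I$ fixes the words in $x$ and $y_1$, the assertion reads
$$ \sum_{\substack{k+l=m\\ k\ge 0,\ l>0}}\Lambda_k(\Psi_s(w))\,\Lambda_{l-1}(\Psi_1(w'))=\Lambda_m(\Psi_s(w\ast w')). $$
By Proposition \ref{prop:two} (i), this is the coefficient of $T^{m+1}$ in Theorem \ref{thm:fe}.
\end{proof}

For $m=0$ the sum is empty, and we obtain the linear part.

\begin{cor}\label{cor:lin}
We have $\Psi_s(\A^1_{>0}\ast\A^1_{\{1\},>0})\subset\mathrm{Ker}\,\LL$ for every $s\in\mu_r$.
\end{cor}

\section{Extended Derivation}\label{sec4}

\subsection{The Operators}\label{subsec4-1}

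\noindent Let $\partial_1$ be the derivation of $\A$ with $\partial_1(x)=xy_1$ and $\partial_1(y_s)=-xy_s+y_sy_1-y_sy_s$. Equivalently,
\begin{equation}
\partial_1(z)=0,\qquad \partial_1(p_s)=\partial_1(q_s)=-p_sq_s=-zq_s-q_sq_s. \label{eq:d1}
\end{equation}
In \cite{KT}, linear maps $\widehat{\theta}^{(c)}$ and $\theta^{(c)}$ on $\A$ are defined for $c\in\Q$. Both send each letter $e$ to $\frac12(ez+ze)$, and for words $v,v'$ they satisfy
\begin{align*}
\widehat{\theta}^{(c)}(vv')&=\widehat{\theta}^{(c)}(v)v'+v\widehat{\theta}^{(c)}(v')+c\deg(v)\,v\,\partial_1(v'),\\
\theta^{(c)}(vv')&=\theta^{(c)}(v)v'+v\theta^{(c)}(v')+c\deg(v')\,\partial_1(v)\,v'.
\end{align*}
We treat the two together.

\begin{defn}\label{defn:Theta}
For $c,c'\in\Q$, let $\Theta=\Theta^{(c,c')}$ be the linear map on $\A$ with $\Theta(1)=0$ and
\begin{equation}
\Theta(e_1\cdots e_d)=\sum_{j=1}^de_1\cdots e_{j-1}\Bigl(\frac{e_jz+ze_j}{2}+\bigl(c(j-1)+c'(d-j)\bigr)\partial_1(e_j)\Bigr)e_{j+1}\cdots e_d \label{eq:Theta}
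\end{equation}
for all $e_1,\ldots,e_d$ homogeneous of degree $1$. For $n\ge 1$, put
$$ \partial_n^{(c,c')}=\frac{1}{(n-1)!}\mathrm{ad}(\Theta)^{n-1}(\partial_1),\qquad \mathrm{ad}(\Theta)(\partial)=\Theta\partial-\partial\Theta. $$
\end{defn}

\noindent Iterating the two rules above shows that $\widehat{\theta}^{(c)}=\Theta^{(c,0)}$ and $\theta^{(c)}=\Theta^{(0,c)}$. The extended derivation operators of \cite[Definitions 4.1 and 4.15]{KT} are thus $\widehat{\partial}_n^{(c)}=\partial_n^{(c,0)}$ and $\partial_n^{(c)}=\partial_n^{(0,c)}$.

\subsection{A Derivation of the Harmonic Algebra}\label{subsec4-2}

\noindent Let $w$ be the word (\ref{eq:word}). For $1\le i\le n$, let $w_i^+$ and $w_i$ be obtained from $w$ by replacing its $i$-th factor $z_{k_i,s_i}$ by $z_{k_i+1,s_i}$ and by $z_{k_i+1,s_i}+z_{k_i,s_i}y_1$, respectively. Put $w_0=y_1w$, so that $y_1\ast w=w_0+\cdots+w_n$. Define a linear map $D$ on $\A^1$ by
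$$ D(w)=\sum_{i=1}^nk_iw_i^+-\sum_{i=0}^n\kappa_iw_i,\qquad \kappa_i=c(k_1+\cdots+k_i)+c'(k_{i+1}+\cdots+k_n). $$
It preserves $\A^1_{\{1\},>0}$.

\begin{lem}\label{lem:D}
The map $D$ is a derivation of $(\A^1,\ast)$.
\end{lem}

\begin{proof}
Let $\xi$ be the derivation of $R_N$ over $\Q[\mu_r^N]$ with
$$ \xi(X_m)=X_m\Bigl(X_m-c\sum_{j\le m}X_j-c'\sum_{j>m}X_j\Bigr). $$
It multiplies a summand of (\ref{eq:Q}) by $\sum_{i=1}^nk_iX_{m_i}-\sum_{i=0}^n\kappa_iY_i$, where $Y_i=\sum_{m_{i+1}<j\le m_i}X_j$. Inserting the factor $X_{m_i}$ into (\ref{eq:Q}) gives $Q_N(w_i^+)$, and inserting $Y_i$ gives $Q_N(w_i)$. Hence $Q_ND=\xi Q_N$ for all $N$, and Lemma \ref{lem:Q} finishes the proof.
\end{proof}

The operator $\Theta$ also creates factors $z$ at the two ends of a word. To record them, form the polynomial ring $\mathcal{R}=(\A^1,\ast)[\alpha,\beta]$, whose product we still write as $\ast$. Extend $\Psi_s$ to a linear map $\mathcal{R}\to\A$, and $D$ to a derivation of $\mathcal{R}$, by
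$$ \Psi_s(\alpha^a\beta^bw)=z^a\Psi_s(w)z^b,\qquad D(\alpha)=\alpha^2-c\,\alpha y_1,\qquad D(\beta)=\beta^2-c'\beta y_1. $$
For $v\in\mathcal{R}$, let $\mathcal{H}_v$ denote multiplication by $v$ in $\mathcal{R}$.

\begin{lem}\label{lem:inter}
On $\mathcal{R}$ we have $\partial_1\Psi_s=-\Psi_s\mathcal{H}_{y_1}$ and $\Theta\Psi_s=\Psi_s(D+\mathcal{H}_{(\alpha+\beta)/2})$.
\end{lem}

\begin{proof}
Let $W=\alpha^a\beta^bw$ with $w$ as in (\ref{eq:word}). Then
$$ \Psi_s(W)=z^a\,p_{\eta_0}\,z^{k_1-1}q_{\eta_1}\cdots z^{k_n-1}q_{\eta_n}\,z^b $$
is a product of factors of degree $1$. By (\ref{eq:d1}), $\partial_1$ kills each factor $z$, and applying it to the factor with subscript $\eta_i$ gives $-\Psi_s(\alpha^a\beta^bw_i)$. Summing over $0\le i\le n$ proves the first identity.

The factor with subscript $\eta_i$ has $a+k_1+\cdots+k_i$ factors on its left and $k_{i+1}+\cdots+k_n+b$ on its right. So the terms of (\ref{eq:Theta}) containing $\partial_1$ add up to the image under $\Psi_s$ of
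$$ -(ca+c'b)\,y_1\ast W-\alpha^a\beta^b\sum_{i=0}^n\kappa_iw_i. $$
The other terms insert one $z$, with coefficient $1$ between any two adjacent factors and $\frac12$ at either end. They add up to the image of
$$ \Bigl(a+\frac12\Bigr)\alpha W+\Bigl(b+\frac12\Bigr)\beta W+\alpha^a\beta^b\sum_{i=1}^nk_iw_i^+. $$
The sum of these two expressions is $D(W)+\frac12(\alpha+\beta)W$.
\end{proof}

\subsection{Extended Derivation Relation for MLV's}\label{subsec4-3}

\noindent The following theorem contains \cite[Theorem 4.14]{KT}. For $r=1$ and $c=0$, formula (\ref{eq:formula}) is that of \cite{KMM}, with words read in the opposite order.

\begin{thm}\label{thm:der}
Let $n\ge 1$ and $c,c'\in\Q$, and put $v_n=-D^{n-1}(y_1)/(n-1)!\in\A^1_{\{1\},>0}$. Then
\begin{equation}
\partial_n^{(c,c')}\Psi_s(W)=\Psi_s(W\ast v_n)\qquad(s\in\mu_r,\ W\in\mathcal{R}), \label{eq:formula}
\end{equation}
and $\partial_n^{(c,c')}(\A^0)\subset\mathrm{Ker}\,\LL$. In particular, $\widehat{\partial}_n^{(c)}(\A^0)$ and $\partial_n^{(c)}(\A^0)$ lie in $\mathrm{Ker}\,\LL$.
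\end{thm}

\begin{proof}
Since $D$ is a derivation of the commutative ring $\mathcal{R}$, we have $[D+\mathcal{H}_{(\alpha+\beta)/2},\mathcal{H}_v]=\mathcal{H}_{D(v)}$. Hence (\ref{eq:formula}) follows from Lemma \ref{lem:inter} by induction on $n$. By (\ref{eq:span}) and Corollary \ref{cor:lin}, it shows that $\partial_n^{(c,c')}(\A^0_{>0})\subset\mathrm{Ker}\,\LL$. Finally, $\partial_n^{(c,c')}(1)=0$.
\end{proof}

We also recover \cite[Proposition 4.5 and Corollary 4.18]{KT}, which were not needed above.

\begin{cor}\label{cor:comm}
The operators $\partial_n^{(c,c')}$ $(n\ge 1,\ c,c'\in\Q)$ commute with one another.
\end{cor}

\begin{proof}
They commute on each $\Psi_s(\mathcal{R})$ by (\ref{eq:formula}). They vanish on $\Q[z]$, which $\Theta$ preserves and $\partial_1$ kills. These subspaces span $\A$: in a word in $z$ and the $q_s$, write the leftmost $q_s$ as $p_s-z$ and use induction on the number of $q$'s.
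\end{proof}

\section{Proofs of Lemmata}\label{sec5}

\begin{proof}[Proof of Lemma \ref{lem:Q}]
Regarding $R_{m-1}$ as a subring of $R_N$, we have
$$ Q_N(z_{k,s}v)=\sum_{m=1}^N[s]_mX_m^k\,Q_{m-1}(v). $$
Multiply this by the corresponding sum over $m'$ for $z_{l,s'}v'$. By induction on the total degree, the parts $m>m'$, $m<m'$ and $m=m'$ are the images under $Q_N$ of the three terms defining $z_{k,s}v\ast z_{l,s'}v'$. For the second assertion, note that each monomial in (\ref{eq:Q}) determines the word $w$. So the words with $n\le N$ have linearly independent images.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conv}]
A word $w\neq 1$ as in (\ref{eq:word}) satisfies
\begin{equation}
|C_w(m)|\le(1+\log m)^{n-1}/m. \label{eq:bound}
\end{equation}
For $-1/2<T<0$ we have $0<P_m(T)\le\exp(T\sum_{j<m}1/j)\le m^T$, which gives the absolute convergence.

Put $B(M)=\sum_{m\le M}mC_V(m)$. We may assume that $V=xv$, or $V=y_sv$ with $s\neq 1$, where $v\in\A^1_{>0}$. In the first case $mC_V(m)=C_v(m)$. In the second, $mC_V(m)=\sum_{j<m}s^{m-j}C_v(j)$, and summing the geometric series gives $|B(M)|\le\frac{2}{|1-s|}\sum_{j<M}|C_v(j)|$. In both cases (\ref{eq:bound}) shows that $B(M)$ grows at most like a power of $\log M$. As $P_{m+1}=(1+T/m)P_m$, summation by parts gives
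$$ \sum_{m=1}^MC_V(m)P_m(T)=\frac{B(M)P_{M+1}(T)}{M+1}+(1-T)\sum_{m=1}^M\frac{B(m)P_m(T)}{m(m+1)}. $$
For $|T|\le 1/2$ we have $|P_m(T)|\le\exp(\frac12\sum_{j<m}1/j)\le 2\sqrt{m}$. So the right-hand side converges uniformly as $M\to\infty$.
\end{proof}

\end{document}
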